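\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\GL}[1]{{\bf GL}(#1)}
\newcommand{\acl}[1]{{\bf acl}(#1)}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\imp}{\Rightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Boundedness of Polish groups via translation of functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{Primary: 22A25, Secondary: 03E15, 46B04}
\keywords{Property (OB), Affine actions on Banach spaces, Roelcke precompactness}

\begin{abstract}
We give a short proof of Rosendal's characterisation of {\em Property (OB)} by affine isometric actions and by continuous linear representations on separable Banach spaces. Both are read off from a single space, spanned by the translates of a length function. We also shorten the proofs of his theorems on locally compact, oligomorphic and {\em Roelcke precompact} groups.
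\end{abstract}

\maketitle
\tableofcontents

\section{Global boundedness and actions on Banach spaces}
A Polish group $G$ has {\em property (OB)} if, for every open $V\ni1$, one can write $G=(VF)^k$ with $F\subseteq G$ finite and $k\geqslant1$. This weak form of compactness was introduced by C. Rosendal \cite{OB}, following work of G. M. Bergman \cite{bergman} on abstract groups. Our principal aim is a simple proof of the main theorem of \cite{global}, according to which the property is detected by actions on Banach spaces.

\begin{thm}[Rosendal]\label{main}
For a Polish group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ has property (OB),
\item all continuous affine isometric actions of $G$ on separable Banach spaces have bounded orbits,
\item $\sup_{g\in G}\norm{\pi(g)}<\infty$ for all continuous linear representations $\pi\colon G\to\GL X$ on separable Banach spaces,
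\item all continuous isometric actions of $G$ on metric spaces have bounded orbits.
\end{enumerate}
\end{thm}

The work lies in producing unbounded actions when (1) fails, and in \cite{global} this takes two constructions. The affine action lives on an Arens--Eells space, whose norm is computed by duality with Lipschitz functions. The linear representation uses a second, exponentially weighted norm on molecules, which has to be estimated from below through optimal presentations of molecules. Rosendal returned to the subject in \cite{large,book}, where the affine actions still come from Arens--Eells spaces. For linear representations there is also a variant, which we attribute to that later work from memory, in which $G$ translates uniformly continuous functions under a weighted supremum norm.

The proof below needs no molecules, no duality and no weighted norm, and one space serves for both (2) and (3). If $L$ is an unbounded length function, every translate of $L$ differs from $L$ by a bounded function. So $G$ acts linearly by translation on
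$$
\ell^\infty(G)\oplus\R L,
$$
the orbit of $L$ is unbounded, and the action on the hyperplane $\ell^\infty(G)+L$ is isometric. It only remains to pass to the closed span of that orbit.

The two ingredients are classical, and only their use for this theorem is offered as new. One is K. Kuratowski's embedding of a metric space into $\ell^\infty$ by differences of distance functions \cite{kuratowski}. The other is the realisation of an affine action as a linear action restricted to a hyperplane. Differences of translates of a function are also a familiar source of cocycles (see, e.g., \cite{haagerup}). The only result quoted in our proof is that $G$ has a compatible left-invariant metric.

Three further theorems announced in the introduction of \cite{global} have long proofs there, and we shorten these as well. Their proofs are independent of Theorem \ref{main} and of each other. The first concerns locally compact groups.

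\begin{thm}[Rosendal]\label{lc}
A locally compact, non-compact Polish group $G$ has a continuous affine action on a separable Hilbert space in which no orbit is bounded. In fact, $\norm{g\cdot\xi}\to\infty$ as $g\to\infty$, for every vector $\xi$.
\end{thm}

The other two concern coverings by translates of small neighbourhoods. A closed subgroup of the group $S_\infty$ of permutations of $\N$ is {\em oligomorphic} if it has finitely many orbits on each power $\N^n$.

\begin{thm}[Rosendal]\label{oligo}
An oligomorphic closed subgroup $G\leqslant S_\infty$ has a decreasing neighbourhood basis $(V_n)$ at $1$ such that
$$
G\neq\bigcup_nF_nV_nE_n
$$
whenever $F_n,E_n\subseteq G$ are finite. Moreover, $G$ has a continuous affine isometric action on a separable Banach space such that, given any compact sets $C_n$ in that space, some $g\in G$ satisfies ${\rm dist}(gC_n,C_n)>2^{-n}$ for all $n$.
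\end{thm}

A group $G$ is {\em Roelcke precompact} if, for every open $V\ni1$, one has $G=VFV$ with $F$ finite.

\begin{thm}[Rosendal]\label{roelcke}
A Roelcke precompact, non-compact Polish group $G$ has a decreasing neighbourhood basis $(V_n)$ at $1$ such that
$$
G\neq\bigcup_nF_nV_nh_n
$$
whenever $F_n\subseteq G$ are finite and $h_n\in G$.
\end{thm}

After fixing conventions in Section \ref{conventions}, we prove Theorem \ref{main} in Section \ref{proof main}. Section \ref{other} recovers the other forms of property (OB) listed in \cite{global}. Theorem \ref{lc} is proved in Section \ref{proof lc}, and Theorems \ref{oligo} and \ref{roelcke} in Section \ref{narrow}.

\subsection{Continuity and length functions}\label{conventions}
As in \cite{global}, Banach spaces are real, and an action or representation is {\em continuous} if the map $G\times X\to X$ is jointly continuous. For a linear representation $\pi$, it suffices that
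\begin{itemize}
\item[$(*)$] $\norm{\pi(g)}$ is locally bounded on $G$, and $g\mapsto\pi(g)z$ is continuous for all $z$ in a set with dense linear span.
\end{itemize}
Indeed, for $z$ in that span and close to $x$, use
$$
\norm{\pi(h)y-\pi(g)x}\leqslant\norm{\pi(h)}\norm{y-z}+\norm{\pi(h)z-\pi(g)z}+\norm{\pi(g)}\norm{z-x}.
$$
A closed invariant affine subspace becomes a Banach space with a continuous affine action once one of its points is chosen as origin.

A {\em length function} on $G$ is a map $L\colon G\to[0,\infty)$ that is continuous at $1$ and satisfies $L(1)=0$ and $L(gh)\leqslant L(g)+L(h)$. Then
\begin{equation}\label{lip}
|L(xg)-L(x)|\leqslant L(g)+L(g\inv)\qquad\text{for all }x,g\in G, \tag{$\dagger$}
\end{equation}
so $L$ is continuous everywhere.

\subsection{Property (OB) and translates of a length function}\label{proof main}
The following lemma is known \cite{OB,global}. We include a direct proof by a weighted word length.

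\begin{lemma}\label{length}
A Polish group $G$ has property (OB) if and only if all length functions on $G$ are bounded.
\end{lemma}

\begin{proof}
A length function $L$ is bounded on $(VF)^k$ when $V=\{g\mid L(g)<1\}$ and $F$ is finite. This gives one direction.

For the other, let $V\ni1$ be open. By the Birkhoff--Kakutani theorem \cite[\S1.1]{becker}, $G$ has a compatible left-invariant metric $d$, which we rescale so that $B=\{g\mid d(g,1)<1\}\subseteq V$. Let $q_1=1,q_2,\ldots$ be dense in $G$ and put
$$
w(s)=\begin{cases}d(s,1)&\text{if }s\in B,\\ \min\{n\geqslant1\mid s\in Vq_n\}&\text{if }s\notin B,\end{cases}
\qquad
L(g)=\inf\Big\{\sum_{i=1}^mw(s_i)\;\Big|\;g=s_1\cdots s_m\Big\}.
$$
Then $L$ is a length function, so $L<k$ for some integer $k$. Set $F=\{q_1,\ldots,q_k\}$.

Each $g\in G$ is given by a word $s_1\cdots s_m$ of total weight $<k$, all of whose letters therefore lie in $VF$. Cut the word into blocks from left to right, ending a block as soon as its weight is at least $1$ or the word ends. There are at most $k$ blocks. A block without its last letter has weight $<1$, so its product lies in $B$ by the triangle inequality. Hence $g\in(BVF)^k\subseteq(VF)^{2k}$.
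\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1)$\imp$(4)$\imp$(2): For a continuous isometric action and a point $x$, the map $g\mapsto d(gx,x)$ is a length function and so is bounded. Condition (2) is a special case of (4).

(1)$\imp$(3): Continuity of the action at $(1,0)$ bounds $\norm{\pi(g)}$ on some open $V\ni1$, and hence on $(VF)^k=G$.

(3)$\imp$(1) and (2)$\imp$(1): Suppose that (1) fails and let $L$ be an unbounded length function. Let $G$ act linearly on the functions $\varphi\colon G\to\R$ by $(g\varphi)(x)=\varphi(xg)$. This preserves the supremum norm. Evaluation at $1$ and \eqref{lip} give
\begin{equation}\label{key}
L(g)\leqslant\norm{gL-L}_\infty\leqslant L(g)+L(g\inv). \tag{$\ddagger$}
\end{equation}
As $L$ is unbounded, the functions $\varphi+tL$ with $\varphi\in\ell^\infty(G)$ and $t\in\R$ form a Banach space under the norm $\norm{\varphi+tL}=\norm\varphi_\infty+|t|$. The identity
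$$
g(\varphi+tL)=\big(g\varphi+t(gL-L)\big)+tL
$$
shows that $g$ acts on this space with norm at most $1+L(g)+L(g\inv)$ and preserves the coordinate $t$.

Let $X$ be the closed linear span of the orbit of $L$. The map $g\mapsto gL$ is continuous, since $\norm{ghL-gL}=\norm{hL-L}_\infty\to0$ as $h\to1$. So $X$ is separable and, by $(*)$, the representation of $G$ on $X$ is continuous. By \eqref{key}, the orbit of $L$ is unbounded. Thus (3) fails.

This orbit lies in the closed invariant affine hyperplane $\{t=1\}$ of $X$. The action there is isometric, since any two of its points differ by an element of $\ell^\infty(G)$. Thus (2) fails too.
\end{proof}

\subsection{Other forms of property (OB)}\label{other}
In the body of \cite{global}, the theorem is stated with nine conditions, several of them taken over from \cite{OB}. Four appear in Theorem \ref{main} and Lemma \ref{length}. For completeness, here are the routine arguments for the other five.

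\begin{prop}
For a Polish group $G$, each of the following is equivalent to property (OB).
\begin{enumerate}
\item[(a)] If open sets $W_0\subseteq W_1\subseteq\ldots$ cover $G$, then $G=W_n^k$ for some $n,k$,
\item[(b)] if $V\neq\emptyset$ is symmetric and open, then $G=(FV)^k$ for some finite $F$ and some $k$,
\item[(c)] no chain of proper open subgroups covers $G$, and every symmetric open generating set $V\ni1$ has a power equal to $G$,
\item[(d)] all continuous left-invariant \'ecarts on $G$ are bounded,
\item[(e)] all compatible left-invariant metrics on $G$ are bounded.
\end{enumerate}
\end{prop}

The requirement $1\in V$ in (c) is tacit in \cite{global}; it is needed already for the group of order $2$.

\begin{proof}
Fix finite symmetric sets $1\in F_0\subseteq F_1\subseteq\ldots$ with dense union.

(OB)$\imp$(a): Some $W_m$ contains $1$, so $G=(W_mF)^k\subseteq W_n^{2k}$ for large $n$.

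(a)$\imp$(b)$\imp$(OB): Take $W_n=F_nV$ for the first implication. For the second, apply (b) to $V\cap V\inv$ and take inverses.

(OB)$\imp$(c): Let $V$ be a member of a covering chain of open subgroups, or a generating set as in (c), and write $G=(VF)^k$. Then $V\cup F$ lies in one member of the chain, respectively in one power of $V$.

(c)$\imp$(OB): For symmetric open $V\ni1$, the open subgroups $\langle F_nVF_n\rangle$ form a chain covering $G$. So $G=(F_nVF_n)^k\subseteq(VF_n)^{2k}$ for some $n,k$.

(OB)$\imp$(d)$\imp$(e)$\imp$(OB): Use Lemma \ref{length}. For an \'ecart $d$ as in (d), $d(\cdot,1)$ is a length function. Conversely, if $L$ is a length function and $d$ is a compatible left-invariant metric, then $d(g,h)+L(g\inv h)+L(h\inv g)$ is again such a metric.
\end{proof}

\subsection{The locally compact case}\label{proof lc}
Theorem \ref{lc} also comes from an invariant hyperplane in a space of functions. From \cite{global} we keep the idea of using a weighted $L^2$-space on which integration is a bounded functional. What changes is that one weight serves all $G$, compactly generated or not, and a single Cauchy--Schwarz inequality replaces the case analysis of the orbits.

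Up to normalisation, the weight is the density of a {\em moderate measure} in the sense of M. Gheysens and N. Monod \cite{monod}. They obtain such measures from length functions of at most exponential growth, which exist in general by U. Haagerup and A. Przybyszewska \cite{haagerup}. We avoid growth estimates by summing powers of a convolution operator, a device used for similar purposes by E. Glasner and B. Weiss \cite{glasner}. All integrals are with respect to left Haar measure $\lambda$.

\begin{lemma}\label{weight}
On a locally compact Polish group $G$, there is a continuous integrable function $\sigma>0$ such that $\sigma(gx)/\sigma(x)$ is bounded on $K\times G$ for every compact $K\subseteq G$.
\end{lemma}

\begin{proof}
Let $(q_n)$ be dense in $G$. Right translations are bounded operators on the Banach space of bounded continuous integrable functions, normed by $\norm\cdot_\infty+\norm\cdot_1$. So, for small enough $c_n>0$, the positive operator
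$$
(T\varphi)(x)=\sum_nc_n\varphi(xq_n)
$$
has norm at most $\frac12$. It commutes with left translations. Take a continuous, compactly supported $\psi\geqslant0$, $\psi\neq0$, and put $\sigma=\sum_{m\geqslant0}T^m\psi$. By density of $(q_n)$, we have $\sigma\geqslant T\psi>0$ everywhere.

The functions $\psi(g\,\cdot)$, $g\in K$, are uniformly bounded and vanish off a common compact set. So $\psi(g\,\cdot)\leqslant C\,T\psi$ for some $C$ and all $g\in K$. Applying $\sum_mT^m$ gives $\sigma(g\,\cdot)\leqslant C\,T\sigma\leqslant C\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lc}]
Let $G$ act on the separable Hilbert space $L^2(G,d\lambda/\sigma)$ by $(g\xi)(x)=\xi(g\inv x)$. The operator norms are locally bounded by Lemma \ref{weight}, and compactly supported continuous functions have continuous orbit maps. So the action is continuous by $(*)$. For Borel $A\subseteq G$, the Cauchy--Schwarz inequality gives
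$$
\Big(\int_A|\xi|\Big)^2=\Big(\int_{gA}|g\xi|\Big)^2\leqslant\norm{g\xi}^2\int_{gA}\sigma.
$$
With $A=G$, this shows that $\xi\mapsto\int\xi$ is a bounded functional, so $\{\xi\mid\int\xi=1\}$ is a closed invariant affine hyperplane. Given $\xi$ in it, take $A$ compact with $\int_A|\xi|>0$. As $g\to\infty$, the set $gA$ eventually misses any given compact set, whence $\int_{gA}\sigma\to0$ and $\norm{g\xi}\to\infty$.
\end{proof}

\section{Narrow neighbourhood bases}\label{narrow}
We now turn to Theorems \ref{oligo} and \ref{roelcke}. Here the underlying ideas are those of \cite{global}, and the saving is in how they are carried out.

\subsection{Oligomorphic groups}
Like Rosendal, we use algebraic closures and P. M. Neumann's separation lemma \cite{neumann}: {\em if all orbits of a group $H$ on a set are infinite and $B,D$ are finite subsets, then $hB\cap D=\emptyset$ for some $h\in H$.} The last of the six inductive conditions in his proof already defines a back-and-forth system, and this removes the remaining bookkeeping. The affine action is an $\ell^1$ version of the construction of L. Nguyen Van Th\'e and V. Pestov \cite{pestov} used in \cite{global}.

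Let $G\leqslant S_\infty$ be closed and oligomorphic. For finite $A\subseteq\N$, the pointwise stabiliser $G_A$ has finitely many orbits on $\N$, so the union $\acl A$ of its finite orbits is finite. Call $A$ {\em closed} if $\acl A=A$. Each $\acl A$ is closed, because $G_{\acl A}$ has finite index in $G_A$, and $G$ maps closed sets to closed sets.

\begin{proof}[Proof of Theorem \ref{oligo}]
Let $m=|\acl\emptyset|$, $A_n=\{0,\ldots,m+n\}$ and $V_n=G_{A_n}$. Then $g\in fV_ne$ exactly when $g$ agrees with $fe$ on $e\inv A_n$. So $\bigcup_nF_nV_nE_n$ consists of the elements of $G$ extending some member of a family $\mathcal P$ of finite partial injections. This family has finitely many members of each size, and none of size $\leqslant m$.

Call a map {\em good} if it is the restriction of an element of $G$ to a finite closed set and extends no member of $\mathcal P$. The identity on $\acl\emptyset$ is good. Suppose that $g|_A$ is good and $x\in\N$. Put $B=\acl{A\cup\{x\}}$ and let $D$ be the union of the ranges of the finitely many members of $\mathcal P$ of size $\leqslant|B|$. Neumann's lemma, for $G_A$ acting on $\N\setminus A$, gives $h\in G_A$ with
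$$
gh(B\setminus A)\cap D=\emptyset.
$$
A member of $\mathcal P$ contained in $gh|_B$ would have range in $D$, hence domain in $A$, and so would be contained in $g|_A$. Thus $gh|_B$ is a good extension of $g|_A$ with $x$ in its domain. The same argument, applied to the inverse maps, adds any point to the range. Going back and forth, we obtain a permutation extending no member of $\mathcal P$. It belongs to $G$ since $G$ is closed, and this proves the first assertion.

For the second, let $\eps_n=2^{-n}$ and $\Omega_n=G/V_n$. Then $G$ acts continuously by linear isometries on $\ell^1(\bigsqcup_n\Omega_n)$ and preserves the non-empty closed affine subspace
$$
Z=\Big\{\xi\;\Big|\;\sum_{\Omega_n}\xi=3\eps_n\text{ for all }n\Big\}.
$$
Given compact $C_n\subseteq Z$, choose finite $E_n\subseteq G$ so that $S_n=\{eV_n\mid e\in E_n\}$ satisfies $\sum_{\Omega_n\setminus S_n}|\xi|<\eps_n$ for all $\xi\in C_n$. Take $g\notin\bigcup_nE_nV_nE_n\inv$, so that $gS_n\cap S_n=\emptyset$ for all $n$. For $\xi,\eta\in C_n$,
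$$
\norm{g\xi-\eta}\geqslant\sum_{gS_n}(g\xi-\eta)=\sum_{S_n}\xi-\sum_{gS_n}\eta>2\eps_n-\eps_n.
$$
By compactness, ${\rm dist}(gC_n,C_n)>\eps_n$.
\end{proof}

\subsection{Roelcke precompact groups}
In \cite{global}, the group is first realised as an approximately oligomorphic group of isometries, and an isometry outside the union is then built by pointwise approximation. We stay inside the group and use a nested sequence of open sets. Lemma \ref{escape} is the counting argument of \cite{global} in this setting.

We use the standard fact that a Polish group is complete in its two-sided uniformity \cite[\S1.2]{becker}: a sequence $(g_i)$ converges if $g_i\inv g_j\to1$ and $g_ig_j\inv\to1$ as $i,j\to\infty$. In particular, if finitely many left translates of each non-empty open set cover the group, then by inversion the same holds for right translates, and the group is totally bounded and thus compact.

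From now on, $G$ is a non-compact, Roelcke precompact Polish group, and a {\em neighbourhood} is a symmetric open set containing $1$.

\begin{lemma}\label{conjugates}
For every neighbourhood $V$, there is a neighbourhood $W$ such that any intersection of four conjugates of $V$ contains a conjugate of $W$.
\end{lemma}

\begin{proof}
It suffices to treat two conjugates, say $V$ and $gVg\inv$, and to apply the result twice. Take a neighbourhood $O$ with $O^3\subseteq V$ and a finite $F$ with $G=OFO$, and put $W=O\cap\bigcap_{f\in F}fOf\inv$. If $g=ufv$ with $u,v\in O$ and $f\in F$, then
\[
uWu\inv\subseteq O^3\cap g(v\inv Ov)g\inv\subseteq V\cap gVg\inv.\qedhere
\]
\end{proof}

\begin{lemma}\label{escape}
For every neighbourhood $W$, there is a neighbourhood $V$ such that $Wg\not\subseteq FV$ for all $g\in G$ and all finite $F\subseteq G$.
\end{lemma}

\begin{proof}
As $G$ is not compact, there is a neighbourhood $U$ such that finitely many left translates of $U^6$ never cover $G$. Take a neighbourhood $O$ with $O^2\subseteq W$ and a finite $E$ with $G=OEU$. Let $E'$ consist of those $e\in E$ for which $Oe$ is covered by finitely many left translates of $U^2$. Then $OE'U\subseteq DU^3$ for some finite $D\neq\emptyset$. We claim that, for $x\in G$ and finite $F$,
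$$
Wx\subseteq FU\;\imp\;x\in DU^3.
$$
Indeed, if $x\in OeU$ with $e\in E$, then $Oe\subseteq WxU\subseteq FU^2$, so $e\in E'$.

Now choose $y_0,\ldots,y_{|D|}$ with $y_j\notin y_iU^6$ for $i<j$, and set $V=\bigcap_iy_iUy_i\inv$. If $Wg\subseteq FV$, then $Wgy_i\subseteq Fy_iU$, and so $gy_i\in DU^3$ for every $i$. Two of these points lie in the same left translate of $U^3$, contradicting the choice of the $y_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{roelcke}]
Starting from $W_0=G$, use Lemmas \ref{escape} and \ref{conjugates} to choose in turn neighbourhoods $O_n$, $V_n$, $W_{n+1}$ such that
\begin{itemize}
\item $O_n^3\subseteq W_n$,
\item $V_n\subseteq O_n$, and $O_ng\not\subseteq FV_n^2$ for all $g\in G$ and finite $F$,
\item any intersection of four conjugates of $V_n$ contains a conjugate of $W_{n+1}$.
\end{itemize}
Since $V_n$ may be shrunk when it is chosen, we can arrange that $(V_n)$ is a decreasing neighbourhood basis at $1$.

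Given $F_n$ and $h_n$, we construct two-sided translates $T_n$ of $W_n$, beginning with $T_0=G$. If $T_n=aW_nb$, the second condition provides some $x\in aO_nb\setminus F_nV_n^2h_n$. By the third, there is a two-sided translate $T_{n+1}$ of $W_{n+1}$ with
$$
T_{n+1}\subseteq x\big(b\inv V_nb\;\cap\;h_n\inv V_nh_n\;\cap\;V_n\;\cap\;x\inv V_nx\big).
$$
The first conjugate ensures that $\overline{T_{n+1}}\subseteq a\overline{O_n^2}b\subseteq T_n$, and the second that $T_{n+1}$ misses $F_nV_nh_n$. The last two ensure that $g\inv g'\in V_n^2$ and $g'g\inv\in V_n^2$ for all $g,g'\in T_{n+1}$. Hence any sequence $g_n\in T_n$ converges. Its limit lies in every $T_n$, and therefore outside $\bigcup_nF_nV_nh_n$.
\end{proof}

Rosendal asked in \cite{global} whether the elements $h_n$ can be replaced by finite sets. The argument above does not decide this, since the number of conjugates to be intersected at each stage must be known in advance.

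\end{document}
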